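# Optimal dimension-free local convergence rates for reflected Brownian motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee and Brown showed that local statistics of certain reflected Brownian motions (RBMs) in $\mathbb R^d_+$ approach equilibrium at a stretched exponential rate independent of $d$. We find the optimal rates under both of their sets of assumptions. The lower bounds hold even for the mean of the first coordinate. The upper bounds follow from an estimate valid for every stable Harrison–Reiman RBM, in terms of the slowest coordinate visited by a reversed routing chain. For positively correlated noise this estimate has a nearly matching converse. We also show that the Asymmetric Atlas model converges locally at a dimension-free exponential rate.

## 1. Introduction

Let $W$ be a driftless Brownian motion in $\mathbb R^d$ with positive definite covariance $\Sigma$. Let $R=I-P^T$, where $P$ is substochastic and $P^n\to0$. The RBM with drift $\mu$ started at $x\in\mathbb R^d_+$ is the $\mathbb R_+^d$-valued process
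$$X(x,t)=x+\mu t+W(t)+RL(x,t).\tag{1.1}$$
Here $L_i(x,\cdot)$ is continuous and non-decreasing, starts at $0$, and grows only when $X_i(x,\cdot)=0$. The solution is pathwise unique and Lipschitz in $x$ [10]. We always assume the stability condition $b:=-R^{-1}\mu>0$. There is then a unique stationary law, to which $X(x,t)$ converges in distribution [11, 8]. We write $X(\infty)$ for a vector with this law, independent of $W$. All initial conditions are driven by the same $W$.

### 1.1. Convergence rates for RBM: earlier work

Exponential ergodicity, with an unspecified rate, is due to Budhiraja and Lee [8]. Blanchet and Chen [6] and Banerjee and Budhiraja [3] used synchronous couplings to obtain explicit rates for the whole vector. These rates deteriorate as $d$ grows.

Banerjee and Brown [2] found that a geometrically weighted distance, and hence every local Lipschitz statistic, can converge at a rate free of $d$. They assume that $R^{-1}$ decays geometrically above the diagonal, and that the system formed by the first $k$ coordinates has stability margin at least of order $k^{-r}$. Their results are surveyed in [4]. We know of no published improvement and of no matching lower bounds.

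### 1.2. Optimal dimension-free local convergence

The table lists the function $\psi$ in dimension-free bounds of the form $Ce^{-c\psi(t)}$. Every entry of the last column is optimal.

| Setting in [2] | Bound in [2] | This paper |
|---|---|---|
| Assumption 1 | $t^{1/(4+2r)}$ | $t^{1/(3+2r)}$ |
| Assumption 2 | $t^{1/(1+2r)}/\log t$ | $t^{1/(1+2r)}$ |
| Blanchet–Chen type conditions | $t/\log t$ | $t$ |
| Asymmetric Atlas model | $t^{1/4}$ | $t$ |

For two deterministic starting points, the rate $t^{1/(3+2r)}/\log t$ appears in [2, Lemma 4].

The proof in [2] waits for a whole block of coordinates to hit zero. We instead follow one route of the network at a time, backwards. This gives Theorem 1, whose upper bounds need no structural assumption. Theorems 2 and 3 deduce the first three rows of the table under weaker hypotheses, together with the optimal $d$-dependent rates at large times.

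### 1.3. Particles with asymmetric collisions

The noise driving the gaps of the Asymmetric Atlas model has cancellations that Theorem 1 ignores, and that theorem gives only $\psi(t)=t^{1/3}$. Theorem 4 uses a Lyapunov function that moves with the route. It gives the last row of the table and allows general drifts.

### 1.4. What remains open

For arbitrary networks, the upper and lower bounds of Theorem 1 differ by a squared logarithm in the exponent. This loss does not occur in Theorems 2–4. We do not determine the best constants $c$, nor do we improve the perturbation result of [2] for the Symmetric Atlas model.

### 1.5. Notation

Vector inequalities are coordinatewise. A subscript $S$ restricts a vector or square matrix to the indices in $S$, and $|_k$ restricts it to $\{1,\dots,k\}$. We put
$$G=R^{-1}=\sum_{n\ge0}(P^T)^n,\qquad \sigma_i^2=\Sigma_{ii},\qquad s_i^2=(G\Sigma G^T)_{ii},\qquad \|x\|_{1,\beta}=\sum_i\beta^i|x_i|.$$
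Positive constants $c,C$ may change from line to line. They never depend on $d$, $t$ or $x$.

## 2. Optimal local convergence rates for RBM

### 2.1. The workload distance and the reversed chain

Define
$$\Delta(x,t)=G\big(X(x,t)-X(0,t)\big),\qquad F(t)=\mathbb E[\Delta(X(\infty),t)].$$
Since $X(x,t)\ge X(0,t)$ (see Section 4.1) and $G\ge I$ entrywise,
$$\mathbb E|X_i(x,t)-X_i(X(\infty),t)|\le \mathbb E[\Delta_i(x,t)]+F_i(t).\tag{2.1}$$

Fix a vector $v\ge\sigma$; the basic choice is $v=\sigma$. Put
$$z=Gv,\qquad a_k=z_k/b_k,\qquad Q_{kj}=P_{jk}z_j/z_k .$$
For $v=\sigma$, the quantity $\max_k a_k$ is the parameter $a(\Theta)$ of [3]. Row $k$ of $Q$ sums to $1-v_k/z_k$. Let $K_0,\dots,K_\zeta$ be the Markov chain with kernel $Q$, run up to its last state before killing and independent of $W$. Set
$$J=K_\zeta,\qquad a_*=\max_{0\le n\le\zeta}a_{K_n}.$$
The symbols $\mathbf P_i,\mathbf E_i$ average over the chain alone, with $K_0=i$. The symbols $\mathbb P,\mathbb E$ average over all randomness.

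### 2.2. Parameters and assumptions

**Assumption A.** There are constants $\alpha\in(0,1)$, $\kappa\in[0,1]$, $r\ge0$ and $C_0,b_0,\bar\sigma>0$, independent of $d$, such that for all $i$:

- I. $G_{ij}\le C_0\alpha^{j-i}$ for $j\ge i$;
- II. $\sum_jG_{ij}\le C_0i^\kappa$;
- III. $b_i\ge b_0i^{-r}$;
- IV. $\sigma_i\le\bar\sigma$.

The entry $G_{ij}$ is the mean number of visits to $i$ by the $P$-chain started at $j$. Hence I gives $G_{ij}\le G_{ii}\le C_0$ for all $i,j$. In particular, I implies II with $\kappa=1$ and a larger constant.

In [2], condition III is replaced by $b^{(k)}:=-(R|_k)^{-1}\mu|_k\ge b_0k^{-r}$ for all $k\ge k_0$. This implies III with a smaller $b_0$, because $R|_k\,b|_k\ge-\mu|_k$ gives $b|_k\ge b^{(k)}$. So Assumption 1 of [2] implies Assumption A with $\kappa=1$. Assumption 2 of [2], which adds bounded row sums of $G$, implies it with $\kappa=0$. We need neither stability of the truncated systems nor a lower bound on $\sigma_i$.

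The rates are expressed through
$$\Psi_\nu(t)=\max\{t^{1/(1+2\nu)},\ t\,d^{-2\nu}\},\qquad \omega(u)=\frac{u}{\log^2(e^2+u)}.$$
The function $\omega$ is increasing, and $\omega(u/4)\ge\omega(u)/4$.

### 2.3. Main results

**Theorem 1.** There are absolute constants $c,C$ such that the following hold for every stable RBM (1.1), every $v\ge\sigma$, and all $i$, $A>0$ and $t\ge0$.

(i) We have
$$\frac{F_i(t)}{z_i}\le CAe^{-ct/A^2}+C\,\mathbf E_i\big[a_*e^{-c\,\omega(t/a_*^2)};\,a_*>A\big].$$

(ii) If $0\le x\le hv$ and $t\ge8Ah$, then
$$\frac{\mathbb E[\Delta_i(x,t)]}{z_i}\le h\big(Ce^{-ct/A^2}+\mathbf P_i[a_*>A]\big).$$

(iii) If $s_k^2\ge\rho z_k^2$ for all $k$, where $\rho>0$, then with constants depending only on $\rho$,
$$\frac{F_i(t)}{z_i}\ge c_\rho\,\mathbf E_i\big[a_*e^{-C_\rho t/a_*^2}\big].$$

**Remark 1.** The hypothesis of (iii) holds with $v=\sigma$ if all correlations of $W$ are at least $\rho$. Letting $A\downarrow0$ in (i) gives the expression in (iii), with $\omega(u)$ in place of $u$.

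For any family of RBMs and coordinates $i$ with a common $\rho$, it follows that $F_i(t)/z_i\to0$ uniformly *if and only if* the variables $a_*$ are uniformly integrable. Geometric decay of $G$ is not needed. For example, a tail bound $\mathbf P_i[a_*>A]\le A^{-1-\delta}$ for all $A>0$ gives $F_i(t)\le C_\delta z_it^{-\delta/2}$.

**Theorem 2.** Suppose Assumption A holds. Let $\nu=\kappa+r$ and $\beta\in(\alpha,1)$. There are $c,C$, depending only on $\beta$ and the constants in Assumption A, such that
$$\mathbb E\|X(x,t)-X(X(\infty),t)\|_{1,\beta}\le Ce^{-c\Psi_\nu(t)}\tag{2.2}$$
for all $d$, $x$ and $t$ with $\Psi_\nu(t)\ge C\max_jj^{-\nu}x_j$.

**Theorem 3.** For each $\kappa\in[0,1]$ and $r\ge0$ there is a family of RBMs, indexed by $d\ge2$, which satisfies Assumption A and
$$\mathbb E[X_1(\infty)]-\mathbb E[X_1(0,t)]\ge ce^{-C\Psi_{\kappa+r}(t)},\qquad t\ge0 .$$
This family also satisfies Assumption 1 of [2] with $r^*=r$, and Assumption 2 of [2] when $\kappa=0$.

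**Remark 2.** The starting points $x\in\mathcal S(b,B)$ allowed in [2, Theorem 1] satisfy $x_j\le CBj^r$. For them, the left side of (2.2) is always at most $C(1+B)$, so it is at most $Ce^{CB-c\Psi_\nu(t)}$ for every $t\ge0$.

At large times, the exponential rates $d^{-3-2r}$ and $d^{-2r}/\log d$ of [2] become $d^{-2-2r}$ and $d^{-2r}$. By Theorem 3, these are optimal too.

### 2.4. An application of Theorem 2

**Example 1 (Blanchet–Chen type conditions).** Suppose that $P$ has bounded bandwidth and column sums at most $\alpha'<1$, and that $b_i\ge b_0$ and $\sigma_i\le\bar\sigma$. Then Assumption A holds with $\kappa=r=0$ [2, Example 2]. The weighted distance is therefore at most $Ce^{-ct}$ for $t\ge C\|x\|_\infty$, in every dimension.

## 3. Particles with asymmetric collisions

Fix $p\in(1/2,1)$, and put $q=1-p$ and $\alpha=q/p$. Consider $d+1$ ordered Brownian particles whose collision local times are shared in proportions $p$ and $q$, as in [12]. Their drifts are $g_k$. Their noise is a nondegenerate Brownian motion $B^*$ in $\mathbb R^{d+1}$ whose coordinates have variance at most $1$ per unit time. The gaps solve (1.1) with
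$$P_{k,k+1}=p,\qquad P_{k,k-1}=q,\qquad \mu_k=g_{k+1}-g_k,\qquad W_k=B^*_{k+1}-B^*_k,\tag{3.1}$$
and all other entries of $P$ zero. Condition I holds with this $\alpha$ [2, Example 1].

**Theorem 4.** In the model (3.1), suppose $b_k\ge b_0k^{-r}$ for all $k$, and let $\beta\in(\alpha,1)$. There are $c,C$, depending only on $p,\beta,b_0,r$, such that for all $d$, $x$ and $t$,
$$\mathbb E\|X(x,t)-X(X(\infty),t)\|_{1,\beta}\le C(1+\|x\|_\infty)\exp\Big(-\frac{c\,\Psi_r(t)}{1+\|x\|_\infty}\Big).$$
If also $B^*$ is standard and $b_k\le b_1k^{-r}$, then for $x=0$ the left side is at least $ce^{-C\Psi_r(t)}$, with constants that may depend on $b_1$.

**Example 2 (Asymmetric Atlas model).** Here $B^*$ is standard and $g=(1,0,\dots,0)$. By [2, Example 1], $(p-q)/p^2\le b_k\le1/(p-q)$. Both parts of Theorem 4 apply, with $\Psi_0(t)=t$.

## 4. Proofs: optimal local convergence rates for RBM

### 4.1. Monotonicity and a route expansion

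We use the following result of Kella and Ramasubramanian [13, Theorem 1.1].

**(M)** If $x\ge\tilde x$, then $X(x,t)\ge X(\tilde x,t)$ for all $t$. Moreover,
$$G\big(X(x,t)-X(\tilde x,t)\big)=G(x-\tilde x)+L(x,t)-L(\tilde x,t)$$
is non-negative and non-increasing in $t$.

With the Markov property, (M) shows that $\mathbb E[X(0,t)]$ is non-decreasing and at most $\mathbb E[X(\infty)]$.

A *route* is a sequence $\gamma=(k_0,\dots,k_n)$ of coordinates, $n\ge0$, with weight $P(\gamma)=\prod_{j=1}^nP_{k_{j-1}k_j}$. Put $T_{-1}=0$ and
$$T_j=\inf\{s\ge T_{j-1}:X_{k_j}(x,s)=0\},\qquad T_\gamma(x)=T_n .$$
Thus $T_\gamma(x)\le t$ exactly when the coordinates of $\gamma$ have zeros in $[0,t]$ in the given order, ties allowed. The next lemma is a route-by-route form of the contraction arguments in [6, 7, 13].

**Lemma 1 (Route expansion).**
$$\Delta_i(x,t)\le\sum_{\gamma\text{ ending at }i}x_{k_0}P(\gamma)\,\mathbf 1[T_\gamma(x)>t].$$

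*Proof.* Call the right side $H_i(t)$. If $X_i(x,\cdot)$ has no zero in $[0,t]$, then $H_i(t)=(Gx)_i\ge\Delta_i(x,t)$.

Otherwise, let $u$ be its last zero in $[0,t]$. Then $X_i(0,u)=0$ as well, so $(R\Delta(x,u))_i=0$. By (M),
$$\Delta_i(x,t)\le\Delta_i(x,u)=\sum_jP_{ji}\Delta_j(x,u).$$
Deleting the last site of each route gives $H_i(t)=\sum_jP_{ji}H_j(u)$. Hence the finite vector $w_i=\sup_t(\Delta_i(x,t)-H_i(t))^+$ satisfies $w\le P^Tw$. Since $P^n\to0$, we get $w=0$. ∎

### 4.2. The backward walk

Extend $W$ to a two-sided Brownian motion. Fix $T\ge0$ and $0\le x\le hv$; only the cases $x=0$ and $T=0$ will be needed. On $[-T,0]$, let $\mathcal X$ be the RBM started from $0$ at time $-T$. For $s>0$, let $\mathcal X(s)=X(x+\mathcal X(0),s)$. The zero set of each $\mathcal X_k$ is closed and contains $-T$.

The *walk from* $(k,s)$ is the chain started at $K_0=k$, together with the times
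$$\tau_0=s,\qquad \tau_{n+1}=\max\{u\le\tau_n:\mathcal X_{K_n}(u)=0\},\qquad \tau=\tau_{\zeta+1}.$$
It is a time-reversed relative of the walk that represents the derivative process of [1] in [2, Section 3.2]. We do not use differentiability.

For $u\le s$, on the event $\{\tau<u\}$, let $N(u)$ be the first $n$ with $\tau_{n+1}<u$, and put $\bar a(u)=\max_{n\le N(u)}a_{K_n}$. Given $W$, the time $\tau_{n+1}$ is determined by $K_0,\dots,K_n$. So $N(u)$ is a stopping time for the chain, and the walk continues from it as a walk from $(K_{N(u)},u)$.

Under $\mathbf P_i$, the reversal of a route $\gamma$ ending at $i$ has probability $v_{k_0}P(\gamma)/z_i$. Lemma 1 therefore gives, for the walk from $(i,t)$,
$$\frac{\Delta_i(x+\mathcal X(0),t)}{z_i}\le\mathbf E_i\Big[\frac{x_J+\mathcal X_J(0)}{v_J};\,\tau\le0\Big].\tag{4.1}$$

The next lemma bounds the time spent by the walk at fast coordinates, however slow the others are.

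**Lemma 2 (Balance inequality).** Let $\lambda\ge0$ and $S=\{k:\lambda a_k\le1\}$. Put
$$\Gamma_j(s)=\frac{W_j(s)+x_j\mathbf 1[s>0]}{v_j}-\lambda s,\qquad I_n=\mathbf 1[n\le\zeta,\ K_0,\dots,K_n\in S].$$
For $k\in S$, the walk from $(k,s)$ satisfies
$$\frac{(R_S^{-1}\mathcal X_S(s))_k}{z_k}+\mathbf E_k\sum_{n\ge0}I_n\Big(\frac1{a_{K_n}}-\lambda\Big)(\tau_n-\tau_{n+1})\le\mathbf E_k\big[\Gamma_J(s)-\Gamma_J(\tau);\,\lambda a_*\le1\big].$$

*Proof.* Let $y_k=(R_S^{-1}\mathcal X_S)_k/z_k$ for $k\in S$, and $y_k=0$ otherwise. Put $w=b-\lambda z$. The increments of $\mathcal X$ satisfy
$$d\mathcal X_j=v_j\,d\Gamma_j-(Rw)_j\,ds+(R\,dL)_j .$$
The off-diagonal entries of $R$ are non-positive, and $w<0$ outside $S$. Hence $(Rw)_S\ge R_Sw_S$ and $(R\,dL)_S\le R_S\,dL_S$. Also $R_S^{-1}\ge0$, and
$$(R_S^{-1})_{kj}v_j/z_k=\mathbf P_k[J=j,\ \lambda a_*\le1].$$

Let $u$ be the last zero of $\mathcal X_k$ up to time $s$. Then $L_k$ is constant on $[u,s]$, and $y_k(u)=\sum_jQ_{kj}y_j(u)$. Applying $R_S^{-1}$ to the increment over $[u,s]$ gives
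$$y_k(s)+\Big(\frac1{a_k}-\lambda\Big)(s-u)\le\sum_jQ_{kj}y_j(u)+\mathbf E_k[\Gamma_J(s)-\Gamma_J(u);\,\lambda a_*\le1].$$

Use this at $(K_n,\tau_n)$, multiply by $I_n$, and average over the chain. By the Markov property, the right side becomes
$$\mathbf E_k[I_{n+1}y_{K_{n+1}}(\tau_{n+1})]+\mathbf E_k[\Gamma_J(\tau_n)-\Gamma_J(\tau_{n+1});\,n\le\zeta,\ \lambda a_*\le1].$$
Now sum over $n$. The sums telescope, and they converge because $\mathbf E_k[\zeta]<\infty$ and $y,\Gamma$ are bounded on $[-T,s]$. ∎

**Lemma 3 (Survival estimate).** Let $0\le A'<A$ and $t\ge t'\ge t''\ge4Ah$. For the walk from $(i,t)$, let
$$\mathcal E=\{\tau<t'',\ \bar a(t')>A',\ \bar a(t'')\le A\}.$$
Then, with absolute constants,
$$\mathbb P[\mathcal E]\le C\,\mathbf P_i[a_*>A']\,e^{-c(t'-t'')/A^2}.$$

*Proof.* Let $\ell=5184A^2$, $n=\lfloor(t'-t'')/\ell\rfloor$ and $u_m=t'-m\ell$. For $0\le m<n$ and $l\ge1$, define
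$$\chi_j^{m,l}=\sup_{u_{m+l}\le u\le u_{m+l-1}}\Big(\frac{W_j(u_m)-W_j(u)}{v_j}-\frac{u_m-u}{4A}\Big)^+,\qquad f_{m,l}(k)=\frac{2^{l+3}A}{\ell}\,\mathbf E_k[\chi_J^{m,l}].$$
Each $f_{m,l}$ is non-negative and satisfies $Qf_{m,l}\le f_{m,l}$. It depends only on the increments of $W$ in $[u_{m+l},u_m]$.

If $B$ is a Brownian motion with variance at most $1$ per unit time and $\theta=1/(4A)$, then $e^{\theta(B(s)-\theta s)}$ is a supermartingale with mean at most $e^{-\theta^2s/2}$. The maximal inequality gives $\mathbb E[\chi_j^{m,l}]\le4Ae^{-162(l-1)}$. Thus
$$\mathbb E[f_{m,l}(k)]\le81^{-l}\quad\text{for every }k.\tag{4.2}$$

*One block.* Apply Lemma 2 with $\lambda=1/(2A)$ to a walk from $(k,u_m)$, where $a_k\le A$. All terms on its left side are non-negative. On the event $\{\tau<u_{m+1},\ \bar a(u_{m+1})\le A\}$, the sum there is at least $\ell/(2A)$.

On its right side, $x$ contributes only if $\tau\le0$, and then $x_J/v_J\le h\le(u_m-\tau)/(4A)$. So the right side is at most $\sum_l\mathbf E_k[\chi_J^{m,l}]$. Therefore
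$$\mathbf P_k[\tau<u_{m+1},\ \bar a(u_{m+1})\le A]\le\sum_{l\ge1}2^{-l-2}f_{m,l}(k).\tag{4.3}$$

*Many good blocks.* Return to the walk from $(i,t)$. Call $m$ *good* if $f_{m,l}(K_{N(u_m)})\le1$ for all $l$, and *bad* otherwise. At a good index, (4.3) is at most $1/4$. By the strong Markov property of the chain, for fixed $W$ the mean of
$$4^{\#\{\text{good }m'<m\}}\,\mathbf 1[\tau<u_m,\ \bar a(t')>A',\ \bar a(u_m)\le A]$$
is non-increasing in $m$ for $0\le m\le n$. So the probability that $\mathcal E$ occurs with at least $n/2$ good indices is at most $2^{-n}\mathbf P_i[a_*>A']$.

*Many bad blocks.* Suppose $\mathcal E$ occurs with more than $n/2$ bad indices. Let $m_1$ be the first bad index, and $l_1$ the least $l$ that witnesses this. Let $m_2$ be the first bad index at least $m_1+l_1$, and continue in the same way. The intervals $[m_j,m_j+l_j)$ are disjoint and cover all bad indices, so $\sum_jl_j\ge n/2$.

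Fix a deterministic pattern $(m_j,l_j)_j$ of disjoint intervals. Let $\varrho_0$ be the first step at which the chain is at a site with $a_k>A'$. Let $\varrho_j$ be the first step, at or after $\varrho_{j-1}$, at which it is at a site with $f_{m_j,l_j}(k)>1$. If the construction above produces this pattern, then by induction $\varrho_j\le N(u_{m_j})\le\zeta$ for every $j$.

For fixed $W$, the maximal inequality for non-negative supermartingales gives
$$\mathbf P_i[\varrho_j\le\zeta]\le\mathbf E_i\big[f_{m_j,l_j}(K_{\varrho_{j-1}});\,\varrho_{j-1}\le\zeta\big].$$
The pair $(\varrho_{j-1},K_{\varrho_{j-1}})$ depends only on the chain and on the increments of $W$ after time $u_{m_j}$. It is therefore independent of $f_{m_j,l_j}$. By (4.2), the pattern has probability at most $81^{-\sum l_j}\,\mathbf P_i[a_*>A']$.

Finally, $81^{-\sum l_j}\le3^{-n}9^{-\sum l_j}$ whenever $\sum l_j\ge n/2$. The sum of $9^{-\sum l_j}$ over all patterns is at most $(1+\sum_{l\ge1}9^{-l})^n=(9/8)^n$. Altogether,
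$$\mathbb P[\mathcal E]\le\big(2^{-n}+(3/8)^n\big)\,\mathbf P_i[a_*>A'].\qquad∎$$

### 4.3. Proof of Theorem 1

*Part (ii).* We may assume $t>0$. Take $T=0$. By (4.1), $\mathbb E[\Delta_i(x,t)]/z_i\le h\,\mathbb P[\tau\le0]$. Lemma 3 with $A'=0$, $t'=t$ and $t''=t/2$ gives $\mathbb P[\tau\le0,\ a_*\le A]\le Ce^{-ct/A^2}$. This proves (ii).

*Part (i).* Take $x=0$ and $h=0$. Define
$$\Xi=\sup_{u\le0}\big(-W_J(u)/v_J-|u|/a_*\big).$$
Given the chain, $\Xi$ is exponential with mean at most $a_*/2$. Lemma 2 with $\lambda=0$ and $s=0$ gives
$$\mathbf E_k[\mathcal X_J(0)/v_J]=(G\mathcal X(0))_k/z_k\le\mathbf E_k[\Xi].$$
In (4.1), apply the strong Markov property at the first $n$ with $\tau_{n+1}\le0$. Since $\Xi$ increases with $a_*$, we obtain
$$\mathbb E[\Delta_i(\mathcal X(0),t)]/z_i\le\mathbb E[\Xi;\,\tau\le0].$$
As $T\to\infty$, $\mathcal X(0)$ converges in law to $X(\infty)$. By Fatou's lemma, it suffices to bound the right side uniformly in $T$.

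If $A>\sqrt t$, the bound $\mathbb E[\Xi]\le\mathbf E_i[a_*]/2$ is enough. Otherwise, put $A_{-1}=0$ and $A_l=2^lA$ for $l\ge0$. Let $l^*$ be the largest $l$ with $A_l\le\sqrt t$. On $\{a_*>A_{l^*}\}$ we have $t/a_*^2<4$, so the contribution of this event is bounded by the second term in (i).

Define $t_0=t$, $t_1=t/2$, and
$$t_{l+1}=t_l-\frac{t}{4(l^*-l+1)^2},\qquad1\le l\le l^*.$$
Then $t_{l^*+1}>0$. Let $\mathcal E_l$ be the event of Lemma 3 with parameters $(A',A,t',t'')=(A_{l-1},A_l,t_l,t_{l+1})$. On $\{\tau\le0,\ a_*\le A_{l^*}\}$, the event $\mathcal E_l$ occurs for the least $l$ with $\bar a(t_{l+1})\le A_l$.

Write $p_l=\mathbf P_i[a_*>A_{l-1}]$. Since $\mathbb E[\Xi^2;\,A_{l-1}<a_*\le A_{l^*}]\le tp_l$, the Cauchy–Schwarz inequality and Lemma 3 give
$$\mathbb E[\Xi;\,\mathcal E_l,\ a_*\le A_{l^*}]\le C\sqrt t\,p_l\,e^{-c(t_l-t_{l+1})/A_l^2}.$$
For $l=0$, this is at most $CAe^{-ct/A^2}$ after decreasing $c$. For $l\ge1$ we have $t/A_l^2\ge4^{l^*-l}$, so it is at most $CA_lp_le^{-c\omega(t/A_l^2)}$. Summing over $l\ge1$ gives at most
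$$C\,\mathbf E_i\sum_{l\ge1:\ A_l<2a_*}A_le^{-c\omega(t/A_l^2)}\le4C\,\mathbf E_i\big[a_*e^{-c\omega(t/a_*^2)/4};\,a_*>A\big].$$
This proves (i).

For the lower bounds, put $M(t)=\mathbb E[GX(0,t)]$ and $M(\infty)=\mathbb E[GX(\infty)]$. Then $F(t)=M(\infty)-M(t)$.

**Lemma 4 (One coordinate).** For all $k$ and $t$, we have $\frac12s_k\sqrt t-b_kt\le M_k(t)\le z_k\sqrt t$, and
$$F_k(t)\ge\frac{s_k^2}{2b_k}\exp\Big(-\frac{2b_k\,(b_kt+M_k(t))}{s_k^2}\Big).\tag{4.4}$$
In particular, if $s_k^2\ge\rho z_k^2$, then
$$F_k(t)\ge c_\rho\,z_ka_k\,e^{-3t/(\rho a_k^2)}.\tag{4.5}$$

*Proof.* We have the pathwise bounds
$$\sup_{0\le u\le t}\big((GW(t)-GW(u))_k-b_k(t-u)\big)\le(GX(0,t))_k\le\sum_jG_{kj}\sup_{0\le u\le t}(W_j(t)-W_j(u)).\tag{4.6}$$
The first holds because $GX\ge0$ and $L$ is non-decreasing. The second follows from Lemma 2 with $T=0$, $x=0$ and $\lambda=0$. Taking means gives the bounds on $M_k(t)$.

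Letting $t\to\infty$ in (4.6) shows that $(GX(\infty))_k$ stochastically dominates an exponential variable of mean $s_k^2/(2b_k)$. By (M),
$$\Delta_k(X(\infty),t)\ge\big((GX(\infty))_k-L_k(0,t)\big)^+.$$
The two variables on the right are independent, and $\mathbb E[L_k(0,t)]=b_kt+M_k(t)$. Jensen's inequality gives (4.4).

The right side of (4.4) increases with $s_k$. So (4.5) follows from $M_k(t)\le z_k\sqrt t$ and $2\sqrt t/a_k\le1+t/a_k^2$. ∎

*Part (iii).* By monotonicity we may assume $t>0$. For $u\le u'\le\infty$ we have $R(M(u')-M(u))\ge0$. Hence $\phi_k=(M_k(u')-M_k(u))/z_k$ satisfies $0\le Q\phi\le\phi$. Stopping the chain when it enters $\{k:a_k\ge A\}$ gives
$$\phi_i\ge\mathbf P_i[a_*\ge A]\min_{k:\,a_k\ge A}\phi_k,\tag{4.7}$$
where the right side is $0$ if this set is empty.

Since $s_k\le z_k$, we have $\rho\le1$. Let $\vartheta=8/\sqrt\rho$ and $u_l=\vartheta^{2l}t$. If $a_k\ge\vartheta\sqrt{u_l}$, Lemma 4 gives
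$$\frac{M_k(u_l)-M_k(u_{l-1})}{z_k}\ge\frac{4\sqrt{u_l}}{\vartheta}-\frac{\sqrt{u_l}}{\vartheta}-\sqrt{u_{l-1}}\ge\sqrt{u_{l-1}}.$$
Summing (4.7) over $l\ge1$ yields
$$\frac{F_i(t)}{z_i}\ge\sum_{l\ge1}\vartheta^{l-1}\sqrt t\;\mathbf P_i[a_*\ge\vartheta^{l+1}\sqrt t]\ge\vartheta^{-3}\,\mathbf E_i[a_*;\,a_*\ge\vartheta^2\sqrt t].$$

For smaller values of $a_*$, let $A_l=2^{-l}\vartheta^2\sqrt t$ with $l\ge1$. By (4.5) and (4.7),
$$\mathbf E_i\big[a_*e^{-16t/(\rho a_*^2)};\,A_l\le a_*<2A_l\big]\le2A_le^{-4t/(\rho A_l^2)}\,\mathbf P_i[a_*\ge A_l]\le C_\rho\,e^{-4^l\vartheta^{-4}}\,\frac{F_i(t)}{z_i}.$$
Summing over $l$ and adding the previous estimate proves (iii). ∎

### 4.4. Proof of Theorem 2

Condition I and the bound $G_{ik}\le C_0$ give
$$\sum_i\beta^iG_{ik}\le C\beta^k.\tag{4.8}$$
The $Q$-chain started at $i$ visits $k$ on average $G_{ik}z_k/z_i$ times. So for every function $f\ge0$,
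$$z_i\,\mathbf E_i[f(a_*)]\le\sum_kG_{ik}z_kf(a_k).\tag{4.9}$$
Theorem 1(i) with $v=\sigma$, $t=0$ and $A\downarrow0$ now gives
$$M_i(\infty)\le C\sum_kG_{ik}k^{2+r}\le Ci^{3+r}.\tag{4.10}$$

Let $B=\max_jj^{-\nu}x_j$. By (2.1), (M), (4.8) and (4.10), the left side of (2.2) is always at most $C(1+B)$. This settles the case $t<1$.

For $t\ge1$, put
$$n=\min\{d,\ t^{1/(1+2\nu)}\}.\tag{4.11}$$
Then $\Psi:=\Psi_\nu(t)=t/n^{2\nu}\ge n$, with equality if $n<d$.

Choose $v_j=\bar\sigma\max(1,j/n)^\nu$. Then $v_j\le v_k(1+(j-k)^+)^\nu$. Conditions I–III give
$$z_k\le Ck^\kappa v_k,\qquad a_k\le C_1k^\nu\max(1,k/n)^\nu .$$
Take $A=C_1n^\nu$ and $h=Bn^\nu/\bar\sigma$. Then $x\le hv$, and $a_k>A$ forces $k>n$. The condition $t\ge8Ah$ reads $\Psi\ge8C_1B/\bar\sigma$, which is our hypothesis. It also implies $A+h\le C\Psi^{1+\nu}$.

Theorem 1, (4.8) and (4.9) yield
$$\sum_i\beta^i\big(F_i(t)+\mathbb E[\Delta_i(x,t)]\big)\le C\Psi^{1+\nu}\Big(e^{-c\Psi}+\sum_{n<k\le d}\beta^kk^{4\nu}\Big)\le Ce^{-c\Psi}.\tag{4.12}$$
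In the last step we used that the sum over $k$ is empty unless $n=\Psi$. Now apply (2.1). ∎

### 4.5. Proof of Theorem 3

*The network.* Coordinates $2,\dots,d$ form a leaky tandem line, and each of them feeds coordinate $1$. Set
$$P_{k1}=2^{-k}\quad(2\le k\le d),\qquad P_{k,k+1}=(1-2^{-k})(1-k^{-\kappa})\quad(2\le k<d),$$
with all other entries zero. Let $b_k=k^{-r}$ for $k\ge2$, let $b_1=1+\sum_{k\ge2}2^{-k}b_k$, and put $\mu=-Rb$. Then $\mu_1=-1$.

Let all $\sigma_k=1$. Let $W_2,\dots,W_d$ have pairwise correlation $1/2$, and let $W_1$ be independent of them. With $v=\sigma$, the number $z_k$ is the $k$th row sum of $G$, and $s_k^2\ge z_k^2/2$ for $k\ge2$.

The diagonal entries of $G$ equal $1$. Above the diagonal, the only non-zero entries are $G_{1j}\le2^{1-j}$. So I holds with $\alpha=1/2$, and $z_1\le2$. Next, $z_2=1$ and $z_{k+1}=1+P_{k,k+1}z_k$, so by induction $z_k\le k^\kappa$ for $k\ge2$. Truncation leaves $b_k$ unchanged for $k\ge2$ and keeps $b_1\ge1$. All the stated assumptions therefore hold.

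If $k\ge2$ and $k-k^\kappa/4\le j\le k$, then $j\ge\max(2,3k/4)$, and
$$G_{kj}=\prod_{l=j}^{k-1}P_{l,l+1}\ge\tfrac12\big(1-(k-j)j^{-\kappa}\big)\ge\tfrac13 .$$
Thus $z_k\ge k^\kappa/12$ and $a_k\ge k^\nu/12$, where $\nu=\kappa+r$.

*The line converges slowly.* Let $H(t)=\sum_{k\ge2}2^{-k}F_k(t)$, and assume $t\ge1$. Use (4.5) at $k=\max(2,\lceil n\rceil)$, with $n$ as in (4.11). Together with (4.12), this gives
$$ce^{-C\Psi_\nu(t)}\le H(t)\le Ce^{-c\Psi_\nu(t)}.$$
We have $\Psi_\nu(Nt)\ge N^{1/(1+2\nu)}\Psi_\nu(t)$ for $N\ge1$. So there is an integer $N$, independent of $d$ and $t$, with $H(t+N\lceil t\rceil)\le H(t)/2$. Since $t\le\Psi_\nu(t)^{1+2\nu}$, some $s\ge t+1$ satisfies
$$H(s-1)-H(s)\ge\frac{H(t)}{2N\lceil t\rceil}\ge ce^{-C\Psi_\nu(t)}.\tag{4.13}$$

*The first coordinate detects this.* Put $\Lambda=\sum_{k\ge2}2^{-k}L_k(0,\cdot)$, and define $\Lambda^*$ in the same way from $L(X(\infty),\cdot)$. Let $\mathcal D$ be the increment of $\Lambda-\Lambda^*$ over $[s-1,s]$, and let $V=\Lambda(s)-\Lambda(s-2)$. By (M),
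$$0\le\mathcal D\le V,\qquad\mathbb E[\mathcal D]=H(s-1)-H(s).$$
Coordinates $2,\dots,d$ evolve autonomously, so $(\mathcal D,V)$ is independent of $W_1$.

Suppose that $W_1(u)-W_1(s-2)>2+V$ for all $u\in[s-1,s]$. Given $(\mathcal D,V)$, this has probability at least $ce^{-V^2}$. On this event, $X_1(0,\cdot)$ and $X_1(X(\infty),\cdot)$ are positive on $[s-1,s]$, so their difference grows by $\mathcal D$ over that interval. Writing $f(u)=\mathbb E[X_1(\infty)]-\mathbb E[X_1(0,u)]$, we obtain
$$f(s)\ge c\,\mathbb E[\mathcal De^{-V^2}].$$

By (M) and the Markov property, $V$ is stochastically dominated by $\Lambda(2)$. The identity $L(0,2)=GX(0,2)+2b-GW(2)$ and (4.6) give
$$\Lambda(2)\le1+3\sum_jw_j\sup_{0\le u\le2}|W_j(u)|,\qquad w_j=\sum_{k\ge2}2^{-k}G_{kj}.$$
Here $\sum_jw_j=z_1-1\le1$. By Jensen's inequality, $\mathbb E[Ve^{\epsilon V^2}]\le C$ for some absolute $\epsilon>0$. With $\delta=\epsilon/(1+\epsilon)$, Hölder's inequality gives
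$$\mathbb E[\mathcal D]\le\mathbb E[\mathcal De^{-V^2}]^{\delta}\;\mathbb E[Ve^{\epsilon V^2}]^{1-\delta}\le Cf(s)^\delta .$$
Since $f$ is non-increasing, (4.13) proves the theorem for $t\ge1$. For $t<1$, use $f(t)\ge f(1)$. ∎

## 5. Proofs: particles with asymmetric collisions

We use exponential sums of particle positions with weights $\alpha^j$, for which the collision terms cancel. This cancellation is familiar from Gärtner's transform [9] and from the duality of Sasamoto and Spohn [14]; see also [5].

*Proof of Theorem 4.* Assumption A holds with $\kappa=1$, so (4.8) and (4.10) are available. They give the upper bound for $t<1$. Assume $t\ge1$. Define $n$ by (4.11) with $\nu=r$, and put $\eta=b_0n^{-r}$.

*Step 1: localization.* Let $m$ be the largest index such that $b_1,\dots,b_m\ge\eta$. Then $m\ge\lfloor n\rfloor$. Put $Y=(R|_m)^{-1}X|_m$ and $w=q(R|_m)^{-1}e_m$, where $e_m$ is the $m$th basis vector. Then
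$$dY=(R|_m)^{-1}dW|_m+dL|_m-(b|_m-b_{m+1}w)\,ds-w\,dL_{m+1}.$$
Terms with index $m+1$ are absent if $m=d$.

The vector $\tilde w_j=\alpha^{m+1-j}$ satisfies $R|_m\tilde w\ge qe_m$, so $0\le w_j\le\alpha$. If $m<d$, then $b_{m+1}<\eta$. Hence every entry of $b|_m-b_{m+1}w$ is at least $\eta':=(1-\alpha)\eta$.

*Step 2: Lyapunov functions.* Set $Y_0=Y_{m+1}=0$ and $V_j=pY_{j-1}-qY_j$ for $1\le j\le m+1$. Then
$$V_{j+1}-V_j=X_j,\qquad\sum_{j=k+1}^{m+1}\alpha^{j-k-1}V_j=pY_k\quad(0\le k\le m).\tag{5.1}$$
Taking $k=0$ shows that the $V_j$ are the positions of the first $m+1$ particles relative to their $\alpha^j$-weighted mean. In particular, $V_1\le0$ and $V_j$ is non-decreasing in $j$. The martingale part of $V_j$ is $B^*_j$ minus a weighted mean of $B^*_1,\dots,B_{m+1}^*$, so its variance is at most $4$ per unit time.

For $\theta>0$ and $0\le k\le m$, define the following function of the state:
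$$U_k=\sum_{j=k+1}^{m+1}\alpha^{j-k-1}e^{\theta V_j}.$$
The weights sum to a number in $[1,p/(p-q)]$. Jensen's inequality, (5.1) and the ordering of the $V_j$ give, whenever the indices are in range,
$$U_k\ge e^{\theta(p-q)Y_k}\ge1,\qquad U_{k\pm1}\le\frac2\alpha U_k,\qquad U_k\le\alpha^{-k}U_0.\tag{5.2}$$
For $1\le j\le m$,
$$\frac{\partial U_k}{\partial Y_j}=\begin{cases}0,&j<k,\\ \theta p\,e^{\theta V_{k+1}},&j=k,\\ \theta q\,\alpha^{j-k-1}\big(e^{\theta V_{j+1}}-e^{\theta V_j}\big),&j>k.\end{cases}$$
These derivatives are non-negative, and for $j\ne k$ they vanish when $X_j=0$. Their sum over $j$ is at least $\theta(p-q)U_k$ if $k\ge1$, and at least $\theta(p-q)U_0-\theta p$ if $k=0$.

Let $\theta\le\eta'(p-q)/4$ and $\lambda=\eta'\theta(p-q)/2$. The Itô correction is at most $2\theta^2U_k\le\lambda U_k$. Up to local martingales, we therefore have
$$dU_k\le-\lambda U_k\,ds+\theta pe^{\theta V_{k+1}}\,dL_k\quad(k\ge1),\qquad dU_0\le(\eta'\theta p-\lambda U_0)\,ds.\tag{5.3}$$
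Start from $0$ and let time tend to infinity. Localization and Fatou's lemma give
$$\mathbb E[U_0(X(\infty))]\le2p/(p-q).\tag{5.4}$$

*Step 3: one route.* Let $\gamma=(k_0,\dots,k_N)$ be a nearest-neighbour route in $\{1,\dots,m\}$. Consider the process that equals $(\alpha/2)^je^{\lambda s}U_{k_j}(X(x,s))$ for $s\in[T_{j-1},T_j)$, and equals $0$ from time $T_\gamma(x)$ on.

On $[T_{j-1},T_j]$ the local time $L_{k_j}$ is constant. At each $T_j$ the process can only jump down, by (5.2). So (5.3) shows that it is a non-negative supermartingale. Using (5.2) again,
$$\mathbb P[T_\gamma(x)>t]\le(2/\alpha)^N\alpha^{-k_0}U_0(x)\,e^{-\lambda t}.\tag{5.5}$$
Since the left side is at most $1$, the right side may be raised to any power $\epsilon\in(0,1]$.

*Step 4: all routes.* Let $\varpi=p\beta+q/\beta$. Then $\varpi<1$, because $\alpha<\beta<1$. The routes with $N$ steps starting at $k$ satisfy $\sum_\gamma P(\gamma)\beta^{k_N}\le\beta^k\varpi^N$. Fix $\epsilon\in(0,1/2]$ so small that $\varpi(2/\alpha)^\epsilon<1$ and $\beta\alpha^{-2\epsilon}<1$.

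In Lemma 1, apply the $\epsilon$th power of (5.5) to the routes inside $\{1,\dots,m\}$. Split every other route at a site $k>m$, and use (4.8). This gives
$$\sum_i\beta^i\,\mathbb E[\Delta_i(x,t)]\le Ce^{-\epsilon\lambda t}\,U_0(x)^\epsilon\sum_{k\le m}(\beta\alpha^{-\epsilon})^kx_k+C\sum_{m<k\le d}\beta^k(Gx)_k.\tag{5.6}$$
The last sum is empty unless $m+1>n=\Psi_r(t)$.

For deterministic $x$, take $\theta=c_1\eta/(1+\|x\|_\infty)$ with $c_1$ a small constant. Since $V_j\le(j-1)\|x\|_\infty$ at time $0$, we have $U_0(x)\le C$. Also $(Gx)_k\le Ck\|x\|_\infty$ and $\eta^2t=b_0^2\Psi_r(t)$. Thus (5.6) is at most
$$C\|x\|_\infty\exp\big(-c\Psi_r(t)/(1+\|x\|_\infty)\big).$$

For $x=X(\infty)$, take $\theta=c_1\eta$. By (5.2), for $k\le m$,
$$x_k\le Y_k(0)\le C\theta^{-1}\big(\alpha^{-k}U_0(x)\big)^\epsilon .$$
Average (5.6) over $X(\infty)$, using (5.4), $2\epsilon\le1$ and (4.10). We obtain
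$$\sum_i\beta^iF_i(t)\le Cn^re^{-c\Psi_r(t)}+C\sum_{m<k\le d}\beta^kk^{3+r}\le Ce^{-c\Psi_r(t)}.$$
By (2.1), the upper bound follows.

*Step 5: the lower bound.* Define $V$ and $U$ as in Step 2, now with $m=d$ and any $\theta>0$. Since $b>0$, Itô's formula gives $dU_0\le2\theta^2U_0\,ds$ up to a local martingale. Hence $\mathbb E[U_0(X(0,t))]\le Ce^{2\theta^2t}$. By (5.2) and Jensen's inequality, $M_k(t)\le C(k+\theta^2t)/\theta$. Optimizing over $\theta$ gives $M_k(t)\le C\sqrt{kt}$.

By (5.1), the coefficient of $B_1^*$ in $(GW)_k$ is at most $-(1-\alpha)/p$. As $B^*$ is standard, $s_k\ge1-\alpha$. Now (4.8), (4.4) and $b_k\le b_1k^{-r}$ give, for every $k\le d$ and $t\ge0$,
$$\mathbb E\|X(0,t)-X(X(\infty),t)\|_{1,\beta}\ge c\beta^kF_k(t)\ge c\exp\big(-C(k+tk^{-2r})\big).$$
Choose $k=\lceil n\rceil$ if $t\ge1$, and $k=1$ otherwise. ∎

## References

[1] S. Andres. Pathwise differentiability for SDEs in a convex polyhedron with oblique reflection. *Ann. Inst. Henri Poincaré Probab. Stat.* 45 (2009).

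[2] S. Banerjee and B. Brown. Dimension-free local convergence and perturbations for reflected Brownian motions. *Ann. Appl. Probab.* 33 (2023), 376–416. arXiv:2009.12937.

[3] S. Banerjee and A. Budhiraja. Parameter and dimension dependence of convergence rates to stationarity for reflecting Brownian motions. *Ann. Appl. Probab.* 30 (2020), 2005–2029.

[4] S. Banerjee and A. Budhiraja. Long time behavior of finite and infinite dimensional reflected Brownian motions. arXiv:2208.02855.

[5] S. Banerjee, A. Budhiraja and P. Rudzis. Bi-infinite systems of singularly interacting Brownian particles and the KPZ equation. arXiv:2607.05671.

[6] J. Blanchet and X. Chen. Rates of convergence to stationarity for reflected Brownian motion. *Math. Oper. Res.* 45 (2020), 660–681.

[7] J. Blanchet, X. Chen, N. Si and P. W. Glynn. Efficient steady-state simulation of high-dimensional stochastic networks. *Stoch. Syst.* 11 (2021), 174–192.

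[8] A. Budhiraja and C. Lee. Long time asymptotics for constrained diffusions in polyhedral domains. *Stochastic Process. Appl.* 117 (2007), 1014–1036.

[9] J. Gärtner. Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes. *Stochastic Process. Appl.* 27 (1988).

[10] J. M. Harrison and M. I. Reiman. Reflected Brownian motion on an orthant. *Ann. Probab.* 9 (1981), 302–308.

[11] J. M. Harrison and R. J. Williams. Brownian models of open queueing networks with homogeneous customer populations. *Stochastics* 22 (1987), 77–115.

[12] I. Karatzas, S. Pal and M. Shkolnikov. Systems of Brownian particles with asymmetric collisions. *Ann. Inst. Henri Poincaré Probab. Stat.* 52 (2016), 323–354.

[13] O. Kella and S. Ramasubramanian. Asymptotic irrelevance of initial conditions for Skorohod reflection mapping on the nonnegative orthant. *Math. Oper. Res.* 37 (2012), 301–312.

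[14] T. Sasamoto and H. Spohn. Point-interacting Brownian motions in the KPZ universality class. *Electron. J. Probab.* 20 (2015). arXiv:1411.3142.
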